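\documentclass[letterpaper]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\labelenumi}{(\textit{\roman{enumi}})}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\better}{\sqsupseteq}
\newcommand{\RR}{\mathbb{R}}

\title{A Minimax Theorem Without\\ Completeness or Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Von Neumann's minimax theorem requires that lotteries be ranked by expected utility. We show that the independence axiom alone suffices if the value of a game is allowed to be a matrix. Every finite zero-sum game then has a unique value, which is attained by interchangeable and equivalent convex versions of Shapley's saddles. For ordinal, vector, and lexicographic payoffs, the value and a saddle can be computed in polynomial time. For continuous preferences, two games have the same value if and only if their von Neumann values agree however the players are informed about utilities, and saddles consist of the minimal convex sets of strategies that always permit optimal play.
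\end{abstract}

\noindent\textbf{JEL Classification Codes: }C72, D81

\section{Introduction}

The minimax theorem of \citet{vN28} assigns to every finite two-player zero-sum game a value that both players can enforce. The strategies that enforce it can be combined freely (\emph{interchangeability}), all combinations are worth the same (\emph{equivalence}), and they can be found by linear programming. All of this presupposes that lotteries are ranked by expected utility, that is, by an ordering that is complete, is continuous, and satisfies the independence axiom.

Completeness or continuity fails in several basic models. If only a ranking of the outcomes is known, lotteries are ordered by stochastic dominance \citep{Fi78}. If outcomes are bundles of goods without agreed exchange rates, payoffs are vectors \citep{Bl56,Sh59}. If one objective has absolute priority over another, utility is lexicographic. The classical theory does not survive these changes. Lexicographic games need not have an equilibrium \citep{Fi71}. Games with vector payoffs have equilibria, but these can yield different payoffs. \citet[p.~455]{Au62} believed them to be at least interchangeable, which \citet{Co85} disproved. Approaches based on guaranteed sets of payoffs give each player an optimization problem of his own, but the two problems have no common value; see \citet{HL18} for such an approach and for an account of this history.

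For ordinal payoffs there is another route, which avoids lotteries altogether. \citet{Sh64} calls a pair of action sets a \emph{generalized saddle point (GSP)} if each player's set dominates all his other actions as long as the opponent stays in his own set. Minimal GSPs with respect to weak dominance are \emph{weak saddles}. The ordinal minimax theorem of \citet{BBS16} states that weak saddles are interchangeable and span identical subgames, so that this subgame can be regarded as the value. Their theorem is tied to pure actions: it fails for the refinement of \citet{DL01}, in which actions may be dominated by mixtures. Moreover, finding a weak saddle has recently turned out to be NP-hard, even with only two outcomes \citep{BBS26}.

In this paper, we apply Shapley's definition to convex sets of mixed strategies and obtain a minimax theorem for \emph{every} preorder on lotteries that satisfies independence. The resulting \emph{convex saddles} exist, are interchangeable, and all span the same finite matrix of lotteries, which we call the value (Theorem~\ref{thm:main}). In each of the models above, they can be found in polynomial time (Theorem~\ref{thm:alg}). Under expected utility, convex saddles are von Neumann's equilibria. For ordinal games without ties, they are Shapley's saddles.

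We also determine what the value measures. Suppose that preferences are continuous and that the players receive private signals about which compatible utility function applies. Then two games have the same value exactly if their von Neumann values agree in all such environments, and convex saddles are exactly the products of minimal closed convex sets that suffice for optimal play in all of them (Theorem~\ref{thm:env}). The value can be as large as the game itself, but no smaller game can take its place. A counterpart without probabilities characterizes weak saddles and the set-based value of \citeauthor{BBS16} (Theorem~\ref{thm:pure}).

The proofs build on three existing ideas. Replacing actions by the stationary distributions of a Markov chain of deviations is the \emph{dual reduction} of \citet{My97}, who used it to study correlated equilibria under expected utility \citep[see also][]{Vi10}. Comparison by a pair of garblings, together with the accompanying separation argument, is due to \citet{Pe08}, who extended the theorem of \citet{Bl53} to zero-sum games \citep[see also][]{GPR22}. These authors compare information structures across all games, whereas we compare games across all information structures. Finally, our uniqueness argument follows the pattern known from cores of graphs \citep{HN92} and injective envelopes \citep{Ha79}.\footnote{For win-lose games and deterministic garblings, our comparison of games is the Tukey order on finite relations \citep[see][]{BCE23}. With equality in place of preference, it resembles fractional isomorphism \citep{RSU94}.}

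\section{Preliminaries}

Let $\Omega$ be a finite set of outcomes and $\Delta(\Omega)\subseteq\RR^\Omega$ the set of lotteries. A \emph{preference relation} is a reflexive and transitive relation $\succsim$ on $\Delta(\Omega)$ that satisfies \emph{independence}: for all lotteries $x,y,z$ and all $\lambda\in(0,1]$,
\[
x\succsim y \quad\Longleftrightarrow\quad \lambda x+(1-\lambda)z\succsim\lambda y+(1-\lambda)z .
\]
It is \emph{continuous} if it is closed as a set of pairs. We assume continuity only where we say so. The main examples are \emph{stochastic dominance}, where $\Omega\subseteq\RR$ and $x\succsim y$ if $x$ reaches every threshold with at least the probability that $y$ does, and \emph{vector} and \emph{lexicographic} payoffs, where $\Omega\subseteq\RR^d$ and the means of lotteries are compared componentwise and lexicographically, respectively.

It is well known that $K=\{t(x-y)\mid t\ge0,\ x\succsim y\}$ is a convex cone, that $x\succsim y$ if and only if $x-y\in K$, and that $K$ is closed if $\succsim$ is continuous \citep[see][]{Au62,DMO04}.\footnote{If $x\succsim y$ and $x'\succsim y'$, then $\lambda x+(1-\lambda)x'\succsim\lambda y+(1-\lambda)x'\succsim\lambda y+(1-\lambda)y'$, which gives convexity. If $x-y=t(x'-y')$ with $x'\succsim y'$ and $\lambda=1/(1+t)$, then $\lambda x+(1-\lambda)y'=\lambda y+(1-\lambda)x'\succsim\lambda y+(1-\lambda)y'$, so $x\succsim y$. For closedness, let $e$ be the uniform lottery and note that a short vector $v$ with coordinate sum zero lies in $K$ exactly if $e+v\succsim e$.}
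For matrices $N$ and $N'$ with entries in $\RR^\Omega$, we write $N\ge N'$ if all entries of $N-N'$ lie in $K$, and $N\sim N'$ if $N\ge N'\ge N$. The same notation applies to single vectors.

A \emph{(zero-sum) game} is a finite matrix $A=(a_{r,c})_{r\in R,c\in C}$ of lotteries. The row player ranks lotteries by $\succsim$ and the column player by its reverse. Mixed strategies $p\in\Delta(R)$ and $q\in\Delta(C)$ are written as row and column vectors, respectively, and yield the lottery $pAq$. Throughout, \emph{a matrix that multiplies a game from the left is row-stochastic, and one that multiplies it from the right is column-stochastic.} Thus $XAY$ is the game in which the players choose among the rows of $X$ and the columns of $Y$. The convex hulls of these rows and of these columns are denoted by $\conv X$ and $\conv Y$. Since $K$ is a convex cone, such multiplications preserve $\ge$.

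Let $P\subseteq\Delta(R)$ and $Q\subseteq\Delta(C)$ be nonempty and convex. The product $P\times Q$ is a \emph{convex GSP} if
\begin{itemize}
\item for every $p\in\Delta(R)$ there is $p'\in P$ with $p'Aq\succsim pAq$ for all $q\in Q$, and
\item for every $q\in\Delta(C)$ there is $q'\in Q$ with $pAq\succsim pAq'$ for all $p\in P$.
\end{itemize}
A \emph{convex saddle} is an inclusion-minimal convex GSP. Shapley's \emph{weak GSPs} $R'\times C'$ and \emph{weak saddles} of a real matrix are defined in the same way, with actions in place of mixed strategies and arbitrary nonempty sets in place of convex ones.

We also need to compare games with different action sets. Write $A\better B$ if
\[
FA\ge BG
\]
for some $F$ and $G$, and call $(F,G)$ a \emph{witness} of $A\better B$. In words, the row player in $A$ can imitate each row of $B$ by a mixed strategy, in such a way that each column of $A$ hurts the imitations no more than some fixed mixed column hurts the originals. The relation $\better$ is transitive:
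\begin{equation}\label{eq:comp}
FA\ge BG \ \text{ and }\ F'B\ge B'G' \quad\Longrightarrow\quad (F'F)A\ge F'BG\ge B'(G'G).
\end{equation}
A game $M$ is \emph{irreducible} if the pair $(I,I)$ of identity matrices is the only witness of $M\better M$. Two games are \emph{isomorphic} if one arises from the other by permuting rows, permuting columns, and replacing entries by indifferent lotteries. An irreducible game $M$ with $A\better M\better A$ is called a \emph{value} of $A$. The two comparisons say that
\begin{equation}\label{eq:value}
XA\ge MV \qquad\text{and}\qquad UM\ge AY
\end{equation}
for suitable $X,V,U,Y$. Given $M$, we call $X$ a \emph{maximin matrix} if it satisfies the first inequality for some $V$, and $Y$ a \emph{minimax matrix} if it satisfies the second for some $U$. When $M$ has a single entry, $U$ and $V$ consist of ones, and \eqref{eq:value} is the familiar statement that the mixed strategies $X$ and $Y$ both enforce $M$. Figure~\ref{fig:ex} shows two games with larger values.

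\begin{figure}[htb]
\[
A_1=\left(\begin{array}{rrr}1&-1&0\\-1&1&0\\0&0&1\end{array}\right)
\qquad
M_1=\begin{pmatrix}m&0\\0&1\end{pmatrix}
\qquad
A_2=\begin{pmatrix}(1,0)&(0,0)\\(0,0)&(0,1)\end{pmatrix}
\]
\caption{The only weak saddle of $A_1$ is the entire game. Under stochastic dominance, the value of $A_1$ is $M_1$, where $m$ is the fair lottery between $1$ and $-1$. In the convex saddle, each player gives his first two actions equal probability. To see that $M_1$ is irreducible, inspect the entries $(2,1)$, $(1,1)$, $(1,2)$ of $FM_1\ge M_1G$ in this order and use that $m$ is incomparable to the sure outcome $0$. The lexicographic game $A_2$ has no equilibrium. It is its own value, as the entries $(1,2)$, $(2,2)$, $(2,1)$, $(1,1)$ of $FA_2\ge A_2G$ show.}
\label{fig:ex}
\end{figure}

Finally, we recall some facts about finite Markov chains \citep{KS60}. Let $F$ be a row-stochastic $R\times R$ matrix with recurrent classes $R_1,\dots,R_k$. The limit $F^*=\lim_n\frac1n\sum_{j=1}^nF^j$ exists and equals $UX$. Here, row $a$ of $X$ is the stationary distribution with support $R_a$, and $U_{r,a}$ is the probability that the chain started in $r$ ends up in $R_a$. In particular, $U_{r,a}=1$ for $r\in R_a$, and $XU=I$. By transposition, a column-stochastic $C\times C$ matrix $G$ with recurrent classes $C_1,\dots,C_l$ has a limit $G^*=YV$ with $VY=I$, where the columns of $Y$ are the stationary distributions.

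\section{The Results}

We construct the value from a single witness of $A\better A$ by iterating it. The first lemma shows that one may pass to the limit, although $K$ need not be closed.

\begin{lemma}\label{lem:limit}
If $FA\ge AG$, then $F^*A\ge AG^*$.
\end{lemma}

\begin{proof}
Let $D=FA-AG$, and let $K_0\subseteq K$ be the convex cone generated by the entries of $D$. Being finitely generated, $K_0$ is closed. For every $j\ge1$, the telescoping sum
\[
F^jA-AG^j=\sum_{i=0}^{j-1}F^{j-1-i}\,D\,G^{i}
\]
has all its entries in $K_0$. The same is therefore true of averages of these matrices and of their limit $F^*A-AG^*$.
\end{proof}

The witnesses of $A\better A$ form a convex set that contains $(I,I)$. By averaging finitely many of them, we obtain a \emph{full} witness $(F,G)$, one in which every entry is positive that is positive in any witness.

\begin{lemma}\label{lem:full}
Let $(F,G)$ be a full witness of $A\better A$, and write $F^*=UX$ and $G^*=YV$ as above. Then $M=XAY$ is irreducible and satisfies \eqref{eq:value}.
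\end{lemma}

\begin{proof}
Lemma~\ref{lem:limit} gives $UXA\ge AYV$. Multiplying by $X$ from the left yields $XA\ge MV$, and multiplying by $Y$ from the right yields $UM\ge AY$.

Now let $(F',G')$ be a witness of $M\better M$. Applying \eqref{eq:comp} to $A\better M\better M\better A$ shows that $(UF'X,\,YG'V)$ is a witness of $A\better A$. Fix $a$ and $r\in R_a$. Row $r$ of $F$ is supported in $R_a$, because recurrent classes are closed. By fullness, so is row $r$ of $UF'X$. Since $U_{r,a}=1$, the latter row gives probability $F'_{a,a'}$ to the class $R_{a'}$. Hence $F'_{a,a'}=0$ for $a'\ne a$, that is, $F'=I$. The same argument for the columns of $YG'V$ gives $G'=I$.
\end{proof}

This leads to the minimax theorem.

\begin{theorem}\label{thm:main}
For every preference relation and every game $A$, the following hold.
\begin{enumerate}
\item $A$ has a value $M$, and $M$ is unique up to isomorphism.
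\item Every convex GSP contains a convex saddle. The convex saddles are exactly the sets $\conv X\times\conv Y$, where $X$ is a maximin matrix and $Y$ is a minimax matrix.
\item If $P_1\times Q_1$ and $P_2\times Q_2$ are convex saddles, so are $P_1\times Q_2$ and $P_2\times Q_1$ (interchangeability).
\item Each side of a convex saddle is a simplex whose vertices have pairwise disjoint supports. The game in which the players choose among these vertices is isomorphic to $M$ (equivalence).
\end{enumerate}
\end{theorem}

\begin{proof}
Each step rests on the fact that a chain of comparisons from an irreducible game back to itself composes to the identity. We use it first to prove uniqueness. We then show that the products in (\textit{ii}) are convex GSPs, that every convex GSP contains one of them, and that none of them contains another.

A value $M$ exists by Lemma~\ref{lem:full}. If $M'$ is another one, transitivity gives $FM\ge M'G$ and $F'M'\ge MG'$ for suitable matrices. By \eqref{eq:comp} and irreducibility, $F'F$, $G'G$, $FF'$, and $GG'$ are identity matrices. A stochastic matrix with a stochastic inverse is a permutation matrix, so $F$ and $G$ are permutation matrices. Moreover, $M'G=FF'M'G\ge FMG'G=FM$. Thus $FM\sim M'G$, which proves (\textit{i}).

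Let $X,V,U,Y$ be any matrices that satisfy \eqref{eq:value}. Then
\[
XUM\ge XAY\ge MVY .
\]
Hence $(XU,VY)$ is a witness of $M\better M$, and it follows that
\begin{equation}\label{eq:id}
XU=I,\qquad VY=I,\qquad XAY\sim M .
\end{equation}
The equation $\sum_rX_{a,r}U_{r,a}=1$ forces $U_{r,a}=1$ whenever $X_{a,r}>0$. As the rows of $U$ sum to one, the rows of $X$ have pairwise disjoint supports. Likewise, so do the columns of $Y$. For $p\in\Delta(R)$, the strategy $p'=pUX$ lies in $\conv X$ and satisfies $p'AY\sim pUM\ge pAY$. For $q\in\Delta(C)$, the strategy $q'=YVq$ lies in $\conv Y$ and satisfies $XAq\ge MVq\sim XAq'$. Therefore $\conv X\times\conv Y$ is a convex GSP.

Next, let $P\times Q$ be an arbitrary convex GSP. For each $r\in R$, let row $r$ of $F$ be an element of $P$ that dominates the action $r$ against $Q$. For each $c\in C$, let column $c$ of $G$ be an element of $Q$ that dominates $c$ against $P$. The first choice gives $FAG\ge AG$ and the second gives $FA\ge FAG$, so $FA\ge AG$. Consequently,
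\[
(XF)A\ge XAG\ge M(VG)\qquad\text{and}\qquad (FU)M\ge FAY\ge A(GY).
\]
Thus $XF$ is a maximin matrix with rows in $P$, and $GY$ is a minimax matrix with columns in $Q$.

Finally, suppose that $X'$ is a maximin matrix with $\conv X'\subseteq\conv X$. Then $X'=ZX$ for some square matrix $Z$. Since \eqref{eq:id} also holds with $X'$ in place of $X$, we get $Z=ZXU=X'U=I$, so $X'=X$. In the same way, a minimax matrix $Y'$ with $\conv Y'\subseteq\conv Y$ equals $Y$. Together with the two preceding paragraphs, this proves (\textit{ii}).

Statement (\textit{iii}) follows because the conditions on $X$ and on $Y$ in (\textit{ii}) are separate. Statement (\textit{iv}) follows from \eqref{eq:id} and the disjointness of supports.
\end{proof}

From now on we speak of \emph{the} value. By part (\textit{i}), two games $A$ and $B$ have the same value if and only if $A\better B\better A$. By part (\textit{iv}), every game has at least as many rows and columns as its value.

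To discuss computation, we assume that $\succsim$ is given by finitely many lists $(u_1,\dots,u_d)$ of vectors in $\mathbb{Q}^\Omega$, where $x\succsim y$ if and only if, for each list, $(u_1\cdot(x-y),\dots,u_d\cdot(x-y))$ is lexicographically nonnegative. Lists of length one describe stochastic dominance and vector payoffs, and a single list describes lexicographic payoffs.

\begin{theorem}\label{thm:alg}
Given such a preference relation and games $A$ and $B$ with rational entries, the following can be done in polynomial time.
\begin{enumerate}
\item Decide whether $A\better B$, and hence whether $A$ and $B$ have the same value.
\item Compute the value of $A$ and the vertices of a convex saddle that uses every action used by any convex saddle.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Pi$ be the polytope of all pairs $z=(F,G)$ of stochastic matrices of the appropriate formats. Each entry of $FA-BG$ and each list give rise to one \emph{condition} $e$, which requires a vector $(\varphi_{e,1}(z),\dots,\varphi_{e,d_e}(z))$ of linear functions to be lexicographically nonnegative. The witnesses of $A\better B$ are the points of $\Pi$ that satisfy all conditions.

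We keep a counter $t_e$ for each condition, initially $1$, and call $e$ \emph{active} if $t_e\le d_e$. Let $\Pi'$ be the set of all $z\in\Pi$ such that $\varphi_{e,i}(z)=0$ for all $e$ and $i<t_e$, and $\varphi_{e,t_e}(z)\ge0$ for all active $e$. Initially, $\Pi'$ contains every witness. As long as $\Pi'$ is nonempty and some active $e$ has $\max_{\Pi'}\varphi_{e,t_e}=0$, we increase $t_e$ by one. This loses no witness: the first $t_e$ functions of $e$ vanish on all witnesses, so the next one, if any, is nonnegative on them.

The process stops after at most $\sum_ed_e$ steps. If $\Pi'$ is then empty, there is no witness. Otherwise, choose a vertex of $\Pi'$ that maximizes $\varphi_{e,t_e}$ for each active $e$, and one that maximizes each coordinate of $z$. Let $\bar z\in\Pi'$ be the average of these vertices. Then $\varphi_{e,t_e}(\bar z)>0$ for all active $e$, so $\bar z$ is a witness. Every coordinate that is positive in some witness is positive in $\bar z$. We have solved polynomially many linear programs, all built from the original functions $\varphi_{e,i}$, so the running time and the encoding length of $\bar z$ are polynomial. This proves (\textit{i}).

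For $B=A$, the point $\bar z$ is a full witness. Its recurrent classes and stationary distributions can be found by graph search and Gaussian elimination. By Lemma~\ref{lem:full} and Theorem~\ref{thm:main}, this yields the value $XAY$ and the convex saddle $\conv X\times\conv Y$. If $X'A\ge MV'$, then $(UX',YV')$ is a witness of $A\better A$. For $r\in R_a$, row $r$ of $UX'$ is row $a$ of $X'$, which by fullness is supported in $R_a$. Hence every action used by a maximin matrix is used by $X$. The argument for columns is symmetric.
\end{proof}

We next ask which properties of a game its value records. Call $u\in\RR^\Omega$ a \emph{compatible} utility function if $x\succsim y$ implies $u\cdot x\ge u\cdot y$. An \emph{environment} $E$ consists of finite sets $S$ and $T$ of types, a prior $\pi\in\Delta(S\times T)$, and a compatible utility function $u_{s,t}$ for each pair of types. A pair $(s,t)$ is drawn from $\pi$, the row player learns $s$, the column player learns $t$, and they play $A$ with utilities $u_{s,t}$ and $-u_{s,t}$. Strategies are stochastic matrices $\sigma$ and $\tau$ of formats $S\times R$ and $C\times T$. The row player's payoff is $E(\sigma A\tau)$, where
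\[
E(N)=\sum_{s,t}\pi(s,t)\;u_{s,t}\cdot N_{s,t}.
\]
The function $E$ is linear, and $N\ge N'$ implies $E(N)\ge E(N')$. We denote the von Neumann value of this Bayesian game by $v_E(A)$. A set of mixed strategies is \emph{sufficient} for a player if, in every environment, he has an optimal strategy in which all his types play strategies from that set.

\begin{lemma}\label{lem:sep}
Let $\succsim$ be continuous.
\begin{enumerate}
\item Let $\mathcal D$ be a nonempty compact convex set of $S\times T$ matrices with entries in $\RR^\Omega$, none of which is $\ge0$. Then some environment satisfies $E(N)<0$ for all $N\in\mathcal D$.
\item If $M$ is irreducible, then some environment, whose types are the rows and columns of $M$, satisfies $E(FM)<E(MG)$ for all $(F,G)\ne(I,I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\mathcal D$ is disjoint from the closed convex cone $K^{S\times T}$. Hence some linear function $N\mapsto\sum_{s,t}u_{s,t}\cdot N_{s,t}$ is negative on $\mathcal D$ and nonnegative on the cone. The latter means that each $u_{s,t}$ is compatible, and the uniform prior gives (\textit{i}).\footnote{Since the inequalities are strict, the $u_{s,t}$ can be perturbed into the relative interior of the set of compatible functions. Under stochastic dominance, for example, strictly increasing utilities are enough for Theorem~\ref{thm:env}.}

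Statement (\textit{ii}) is vacuous if $M$ has a single entry. Otherwise, let $\mathcal D$ be the convex hull of the matrices $FM-MG$, where $(F,G)\ne(I,I)$ ranges over pairs of stochastic $0/1$ matrices. No convex combination of these pairs equals $(I,I)$. By irreducibility, (\textit{i}) therefore applies to $\mathcal D$. The claim follows because every pair of stochastic matrices is a convex combination of $0/1$ pairs, and $(I,I)$ contributes zero.
\end{proof}

\begin{theorem}\label{thm:env}
Let $\succsim$ be continuous, let $A$ and $B$ be games, and let the value of $A$ have $k$ rows and $l$ columns.
\begin{enumerate}
\item $A\better B$ if and only if $v_E(A)\ge v_E(B)$ for all environments $E$. Hence $A$ and $B$ have the same value if and only if $v_E(A)=v_E(B)$ for all $E$.
\item A closed convex set is sufficient for a player if and only if it contains his side of a convex saddle. Hence the convex saddles are exactly the products of minimal closed convex sufficient sets.
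\item There is an environment with $k$ row types and $l$ column types in which every optimal strategy of either player lets distinct types use disjoint sets of actions.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $FA\ge BG$ and that $\sigma$ is optimal for $B$ in $E$. Then, for every $\tau$,
\begin{equation}\label{eq:transfer}
E(\sigma FA\tau)\ge E(\sigma BG\tau)\ge v_E(B),
\end{equation}
so $v_E(A)\ge v_E(B)$. Conversely, suppose that $A\better B$ fails. Let $S$ be the set of rows of $B$ and $T$ the set of columns of $A$, and apply Lemma~\ref{lem:sep}(\textit{i}) to the set of all matrices $FA-BG$. In the resulting environment, the column player may use $\tau=I$ in $A$, and the row player may use $\sigma=I$ in $B$. Therefore
\[
v_E(A)\le\max_FE(FA)<\min_GE(BG)\le v_E(B),
\]
which proves (\textit{i}).

By symmetry, it is enough to prove the other statements for the row player. Let $M,X,V,U,Y$ be as in \eqref{eq:value}. The pair $(UX,YV)$ is a witness of $A\better A$. By \eqref{eq:transfer}, $\sigma UX$ is optimal whenever $\sigma$ is, so $\conv X$ and its supersets are sufficient. Now let $P$ be closed, convex, and sufficient. Assume that no witness $(F,G)$ of $A\better A$ has all rows of $F$ in $P$. Applying Lemma~\ref{lem:sep}(\textit{i}) to the matrices $FA-AG$ in which $F$ has its rows in $P$, we get an environment with $S=R$ and $T=C$ in which
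\[
E(FA)<\min_GE(AG)\le v_E(A)
\]
for every such $F$. None of these strategies secures $v_E(A)$ against $\tau=I$, which contradicts sufficiency. So there is a witness with all rows of $F$ in $P$, and then $XF$ is a maximin matrix with rows in $P$. We saw in the proof of Theorem~\ref{thm:main} that no set $\conv X$ properly contains another, so (\textit{ii}) follows.

For (\textit{iii}), take the environment of Lemma~\ref{lem:sep}(\textit{ii}). Since $E(MG)\ge E(M)$ for all $G$, we have $v_E(A)=v_E(M)\ge E(M)$. If $\sigma$ is optimal for $A$, then
\[
E(\sigma UM)\ge E(\sigma AY)\ge v_E(A)\ge E(M).
\]
By the choice of $E$, this forces $\sigma U=I$. As in the argument following \eqref{eq:id}, the rows of $\sigma$ have pairwise disjoint supports.
\end{proof}

Weak saddles play the same role once probabilities are removed from both strategies and environments. Let $A$ be a real matrix. Its \emph{set-based value} is the subgame on any weak saddle, which is unique up to permutations of rows and columns \citep{BBS16}. A \emph{criterion} consists of finite type sets $S$ and $T$ and a nondecreasing function $\Phi\colon\RR^{S\times T}\to\RR$, by which the row player evaluates type-dependent outcomes. His \emph{security level} is
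\[
s_\Phi(A)=\max_\sigma\min_\tau\Phi(\sigma A\tau),
\]
where $\sigma$ and $\tau$ range over pure strategies, that is, over stochastic $0/1$ matrices.

\begin{theorem}\label{thm:pure}
Let $A$ and $B$ be real matrices.
\begin{enumerate}
\item $A$ and $B$ have the same set-based value if and only if $s_\Phi(A)=s_\Phi(B)$ for all criteria $\Phi$.
\item A set $R'\subseteq R$ contains the rows of a weak saddle of $A$ if and only if, for every $\Phi$, some pure strategy that uses only rows in $R'$ secures $s_\Phi(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In this proof, all stochastic matrices are $0/1$ matrices, which we also read as maps, and $\better$ refers to such witnesses only. We make three observations.

First, if $M$ is the subgame on a weak GSP of $A$, then \eqref{eq:value} holds, where $X$ and $Y$ are the inclusions and $U$ and $V$ assign to each action a dominating one in the GSP.

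Second, if $FA\ge AG$, then $A$ has a weak GSP inside the product of the images of $F$ and $G$. Indeed, choose $n\ge1$ such that $F^n$ and $G^n$ are idempotent, and call these maps $f$ and $g$. By \eqref{eq:comp}, $a_{f(r),c}\ge a_{r,g(c)}$ for all $r$ and $c$. For $c\in\operatorname{Im}g$ this reads $a_{f(r),c}\ge a_{r,c}$, and for $r\in\operatorname{Im}f$ it reads $a_{r,c}\ge a_{r,g(c)}$. Thus $\operatorname{Im}f\times\operatorname{Im}g$ is a weak GSP.

Third, $A\better B$ if and only if $s_\Phi(A)\ge s_\Phi(B)$ for all $\Phi$. One direction follows as in \eqref{eq:transfer}. For the other, let $S$ be the rows of $B$ and $T$ the columns of $A$. Put $\Phi(N)=1$ if $N\ge BG$ for some $G$, and $\Phi(N)=0$ otherwise. The strategy $I$ shows that $s_\Phi(B)=1$. If $\sigma$ secures $1$ in $A$, then playing it against $\tau=I$ gives $\sigma A\ge BG$ for some $G$.

Let $M$ and $M'$ be the set-based values of $A$ and $B$. By the first and third observations, all security levels agree if and only if $M\better M'\better M$. This clearly holds if $M$ and $M'$ agree up to permutations. Conversely, let $FM\ge M'G$ and $F'M'\ge MG'$. A weak GSP of $M$ is also one of $A$ \citep[Lemma~1]{BBS16}, so $M$ has no proper weak GSP, and neither does $M'$. By the second observation, $F'F$, $G'G$, $FF'$, and $GG'$ are surjective, so $F$, $G$, $F'$, and $G'$ are bijections. The two inequalities then show that $M$ and $M'$ have the same sum of entries. Hence $FM=M'G$, which proves (\textit{i}).

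If $R'$ contains the rows of a weak saddle, take $U$ and $X$ from the first observation. As in \eqref{eq:transfer}, $\sigma UX$ secures whatever $\sigma$ does, and it uses only rows in $R'$. Conversely, consider the criterion from the third observation with $B=A$. A strategy $\sigma$ that secures $1$ and uses only rows in $R'$ is part of a witness $(\sigma,G)$ of $A\better A$. By the second observation, $R'$ contains the rows of a weak GSP, and hence those of a weak saddle.
\end{proof}

\section{Consequences and Remarks}

Von Neumann's theorem is the case of Theorem~\ref{thm:main} in which the value shrinks to one entry. Expected utility is also the only case in which this always happens, so matrices cannot be avoided for any other preference relation. The second half of the proof uses a game of the kind by which \citet{Fi71} showed that lexicographic equilibria may fail to exist.

\begin{corollary}\label{cor:vN}
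The value of every game has a single entry if and only if $\succsim$ is represented by expected utility. In this case, the convex saddles are the singletons consisting of an equilibrium.
\end{corollary}

\begin{proof}
Let $u$ represent $\succsim$, and assume that an irreducible game $M$ has more than one entry. Compatible utility functions are nonnegative multiples of $u$ up to additive constants. Lemma~\ref{lem:sep}(\textit{ii}) thus gives weights $\mu_{a,b}\ge0$ with
\[
\sum_{a,b}\mu_{a,b}\;u\cdot(FM)_{a,b}<\sum_{a,b}\mu_{a,b}\;u\cdot(MG)_{a,b}\qquad\text{for all }(F,G)\ne(I,I).
\]
We may scale $\mu$ to be a probability distribution, with marginals $p$ and $q$. If all rows of $F$ equal $p$ and all columns of $G$ equal $q$, then $(F,G)\ne(I,I)$ and both sides equal $u\cdot pMq$, a contradiction. The description of convex saddles now follows from Theorem~\ref{thm:main}(\textit{ii}).

Conversely, suppose that all values have a single entry. In the one-column game with entries $x$ and $y$, some mixture $\lambda x+(1-\lambda)y$ is then at least as good as both. So $\lambda(x-y)$ and $(1-\lambda)(y-x)$ lie in $K$, and $\succsim$ is complete. Let $b$ be a best and $z$ a worst outcome. If $b\sim z$, a constant function represents $\succsim$. Otherwise, for an outcome $\omega\succ z$, consider the game $\left(\begin{smallmatrix}b&z\\z&\omega\end{smallmatrix}\right)$ and its value $m$. By \eqref{eq:value}, there are $\alpha,\beta\in[0,1]$ with
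\[
\alpha(b-z)\ge m-z\ge\beta(b-z),\qquad (1-\alpha)(\omega-z)\ge m-z\ge(1-\beta)(\omega-z).
\]
Hence $\alpha=\beta$ and $\alpha(b-z)\sim(1-\alpha)(\omega-z)$, where $\alpha<1$ because $b\succ z$. Put $u(\omega)=\alpha/(1-\alpha)$, and put $u(\omega)=0$ for outcomes $\omega\sim z$. Then $\omega-z\sim u(\omega)(b-z)$ for every outcome. By linearity, $x-y\sim(u\cdot x-u\cdot y)(b-z)$ for all lotteries, so $u$ represents $\succsim$.
\end{proof}

With two outcomes, stochastic dominance is an expected utility ordering, and Corollary~\ref{cor:vN} applies. At the other extreme, when no outcome occurs twice, we recover Shapley's solution. Such a game has a unique weak saddle, since weak and strict dominance coincide and strict saddles are unique \citep{Sh64}. Game $A_1$ in Figure~\ref{fig:ex} lies between these extremes.

\begin{corollary}\label{cor:shapley}
Let $A$ be a real matrix with weak saddle $R'\times C'$, and let $\succsim$ be stochastic dominance. Then $\Delta(R')\times\Delta(C')$ contains a convex saddle. If the entries of $A$ are pairwise distinct, it is the only convex saddle, and the value of $A$ is its set-based value.
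\end{corollary}

\begin{proof}
Replacing each action in a mixed strategy by a dominating one shows that $\Delta(R')\times\Delta(C')$ is a convex GSP. The first claim thus follows from Theorem~\ref{thm:main}(\textit{ii}).

Now let the entries be distinct, and let $M,X,V,U,Y$ be as in \eqref{eq:value}. Fix a row $a$ and a column $b$ of $M$. If $X_{a,r}>0$, then $U_{r,a}=1$ and thus $M_{a,b}\succsim(AY)_{r,b}$. By \eqref{eq:id}, the average of these lotteries $(AY)_{r,b}$ with weights $X_{a,r}$ is indifferent to $M_{a,b}$. Since $K\cap-K=\{0\}$, each of them equals $M_{a,b}$. But lotteries from different rows have no outcome in common, so row $a$ of $X$ is a pure action. The same holds for the columns of $Y$. Every convex saddle therefore has the form $\Delta(R'')\times\Delta(C'')$.

A lottery stochastically dominates a sure outcome only if every outcome in its support does, and likewise for being dominated. Hence $R''\times C''$ is a weak GSP and contains the unique weak saddle $R'\times C'$. By minimality of the convex saddle, the two coincide.
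\end{proof}

Our results also apply to ordinary games with incomplete information. Let $\Theta$ be a finite set of states. A \emph{payoff structure} is a matrix with entries in $\RR^\Theta$, and an \emph{information structure} is a distribution on $\Theta\times S\times T$ for finite sets $S$ and $T$ of signals.

\begin{corollary}\label{cor:info}
Call two payoff structures equivalent if they have the same von Neumann value under every information structure. Every equivalence class has a member with both the fewest rows and the fewest columns, and this member is unique up to permutations. For rational payoffs, it can be computed, and equivalence can be decided, in polynomial time.
\end{corollary}

\begin{proof}
Regard payoff structures as games with vector payoffs, and identify lotteries with their means. By Farkas' lemma, the compatible utility functions are the nonnegative combinations of the coordinates, plus constants. Up to a nonnegative factor and an additive constant, environments are therefore the same as information structures. By Theorem~\ref{thm:env}(\textit{i}), equivalence means having the same value $M$. Every game $A$ with value $M$ is at least as large as $M$ in both dimensions. If it has the same format, the matrices $X$ and $Y$ in \eqref{eq:id} are permutation matrices, so $A$ is a permutation of $M$. The last claim follows from Theorem~\ref{thm:alg}.
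\end{proof}

Three further points concern the scope of the results.

\begin{remark}
Convex saddles remain adequate when the two players have different attitudes toward risk or different beliefs. Let each player have his own prior on $S\times T$ and his own utilities, compatible with $\succsim$ for the row player and with its reverse for the column player. The finite Bayesian game in which both are confined to the vertices of a convex saddle has a Nash equilibrium. By the definition of a convex GSP, this is also an equilibrium of the unrestricted game.
\end{remark}

\begin{remark}
The value supports backward induction. Suppose that the players simultaneously choose $i$ and $j$, observe both choices, and then play $A^{ij}$. If $A^{ij}\better B^{ij}$ for all $i$ and $j$, applying the witnesses separately after each pair $(i,j)$ gives a witness for the normal forms of the two-stage games. Hence replacing each $A^{ij}$ by its value does not change the value of the whole game.
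\end{remark}

\begin{remark}
Theorem~\ref{thm:main} fails if the equivalence in the independence axiom is weakened to the implication from left to right. Identify a lottery over two outcomes with a number $t\in[0,1]$, and let $t\succsim t'$ if $t=t'$ or $t'\le t<1$. This preorder is preserved by mixing. In the one-column game with entries $0$ and $1$, the row sets of convex GSPs are the nondegenerate subintervals of $[0,1]$ that contain $1$, and none of them is minimal.
\end{remark}

\end{document}
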